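# A short proof of the classification of closed manifolds with positive isotropic curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Huang's theorem that a closed manifold of dimension $n\ge 12$ with positive isotropic curvature is a connected sum of quotients of $S^n$ and $S^{n-1}\times\mathbb R$. We run the Ricci flow and, at equally spaced times, cut a maximal family of necks of one fixed size. We show directly that this keeps the curvature bounded. The proof needs no canonical neighborhood theorem, no standard solution, no reduced distance and no classification of caps.

## 1. Introduction

A metric has *positive isotropic curvature* if
$$R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}>0$$
for all orthonormal four-frames.

**Theorem 1.** *A closed connected manifold of dimension $n\ge12$ with positive isotropic curvature is diffeomorphic to a connected sum of finitely many manifolds, each of which is a spherical space form or a quotient of the round cylinder $S^{n-1}\times\mathbb R$ by a discrete cocompact group of isometries acting freely.*

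**Previous work.** The four-dimensional analogue is due to Hamilton [H97], Chen–Zhu [CZ] and Chen–Tang–Zhu [CTZ]. Brendle [B19] proved the basic pinching estimate for $n\geq 12$. He deduced Theorem 1 for manifolds with no nontrivial incompressible $(n-1)$-dimensional space forms. Chen [Ch], Cho [Cho] and Brendle–Tsiamis [BT] extended the pinching estimate to lower dimensions; the classification in [BT] keeps the hypothesis on space forms. Chow–Wang [ChW] treat dimensions five and six using minimal spheres.

Theorem 1 is due to Huang [Hu2], building on [Hu1], and this is the only previous proof I know. It carries Perelman's surgery construction [P2] over to orbifolds. It uses the structure theory of orbifold $\kappa$-solutions, orbifold standard solutions, bounded curvature at bounded distance, and the propagation of canonical neighborhoods through surgeries. It also analyzes three types of caps and their boundary parametrizations.

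**What is new.** We give a proof that uses none of these. We quote Brendle's pinching estimate, as Huang does, and some published facts about *smooth* Ricci flows. We quote no result about Ricci flow with surgery and no result of [Hu1, Hu2]. There are three new steps.

1. We rescale the initial metric to be very large. At each integer time we cut a maximal disjoint family of necks of radius between $1$ and $n$, whether or not a singularity is forming. So we never have to find necks in order to continue the flow, and surgery times cannot accumulate.
2. A pointwise comparison of test functions shows that these surgeries almost preserve Perelman's entropy. This gives noncollapsing at all scales, with no assumption on the high curvature regions.
3. Suppose the curvature becomes large. One blow-up at its maximum produces a tiny neck. We follow this neck along a geodesic and then backwards in time, until its radius is about $1$. At that point it would have been cut, a contradiction.

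**Borrowed ideas.** The conformal cap is Hamilton's [H97], and the convexity argument that it preserves pinching follows [B19]. Surgery before the singular time appears in [H97, BBBMP]. Entropy was used for noncollapsing through surgery by Zhang [Z]. Necks are followed backwards in time in [H97, KL17]. Section 3 reproves the topological facts we need from [CTZ, Hu1, Hu2]; the use of Lemma 3 is Huang's observation. Lemma 5 adapts [B19, Proposition 6.6].

## 2. Conventions and quoted results

All orbifolds have dimension $n$ and isolated singularities. The letter $\Gamma$ denotes a finite subgroup of $O(n)$ acting freely on $S^{n-1}$, and $S_\Gamma=S^{n-1}/\Gamma$. We write $R$ for scalar curvature. The curvature tensors of the unit sphere and the unit cylinder are $I$ and $Z$.

Let $\mathrm{PIC}\supset\mathrm{PIC1}\supset\mathrm{PIC2}$ be the closed cones of curvature tensors whose product with flat $\mathbb R^0,\mathbb R^1,\mathbb R^2$ respectively has nonnegative isotropic curvature. "Strictly" refers to their interiors. The condition PIC2 means nonnegative complex sectional curvature. On PIC we have $|Rm|\le C_nR$. Call a metric *$\theta$-pinched* if $Rm\in \mathrm{PIC2}$ and $Rm-\theta RI\in\mathrm{PIC}$.

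We freely use short-time existence, maximum principles, Shi's estimates, Hamilton's compactness theorem, comparison geometry and the soul theorem; see [KL14] for orbifolds. We also use the splitting theorem and volume convergence for limits with sectional curvature bounded below [BBI].

Any two directions at a singular point make an angle at most $\pi/2$, because $\sum_{\gamma\in\Gamma}\gamma w=0$ for all $w$. Toponogov's theorem therefore gives:

**(S)** If complete pointed orbifolds with $\sec\ge-o(1)$ converge to a space containing a line, then their singular points leave every ball of fixed radius.

On a closed orbifold put $E(u)=\int(4|\nabla u|^2+Ru^2)$ and $c_\tau=n+\frac n2\log4\pi\tau$. Perelman's entropy is
$$\mathcal W(u,\tau)=\tau E(u)-\int u^2\log u^2-c_\tau,\qquad \mu(g,\tau)=\inf_{\|u\|_2=1}\mathcal W(u,\tau).$$
On a connected orbifold there is a smooth positive minimizer. Along the Ricci flow, $\mu(g(t),\tau)\ge\mu(g(t'),\tau+t-t')$ for $t'\le t$. A lower bound on $\mu$ for all $\tau>0$ implies *$\kappa$-noncollapsing*: if $R\le\rho^{-2}$ on $B(x,\rho)$, then $\operatorname{vol}B(x,\rho)\ge\kappa\rho^n$. See [P1, §§3–4] and [KL08]; the proofs are unchanged on orbifolds.

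The remaining inputs are as follows. Statements (F2)–(F6) concern manifolds or curvature tensors only.

**(F1) Pinching** [B19, Theorem 1.2]. Let $n\ge12$, let $\mathcal K\subset\operatorname{int}\mathrm{PIC}$ be compact, and let $T_1>0$. There is a continuous family of closed convex $O(n)$-invariant sets $\mathcal F_t$, $t\in[0,T_1]$, invariant under Hamilton's ODE $Rm'=\mathcal Q(Rm)$, with $\mathcal K\subset\mathcal F_0$. Their elements satisfy
$$Rm-\theta RI\in\mathrm{PIC},\qquad Rm+\omega(R)I\in\mathrm{PIC2}.$$
Here $\theta>0$ is small, $\omega$ is increasing, and $\omega(s)/s\to0$ as $s\to\infty$.

**(F2) Strong maximum principle** [BS08], [W, Appendix]. In a possibly incomplete flow with $Rm\in\mathrm{PIC2}$, at positive times the set of complex planes of zero curvature is invariant under parallel transport.

**(F3) Convergence** [B08, BS09]. The normalized flow of a closed strictly PIC1 manifold of dimension at least four converges to a round metric. Every compact subset of $\operatorname{int}\mathrm{PIC2}$ lies in a closed convex $O(n)$- and ODE-invariant set on which $Rm/R\to I/(n(n-1))$ as $R\to\infty$.

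**(F4) Harnack inequality** [B09]. Consider a complete flow on $(a,b]$ with $Rm\in\mathrm{PIC2}$ and bounded curvature on compact time intervals. Then $(t-a)R$ is pointwise nondecreasing. If the flow is ancient, $R$ is nondecreasing.

**(F5) Ancient solutions.** Consider a complete nonflat $\kappa$-noncollapsed $\theta$-pinched ancient flow with bounded curvature.

* (a) Its asymptotic volume ratio is zero ([P1, 11.4], [CW, Lemma 4.5]).
* (b) If its final slice splits off a line, it is a shrinking round cylinder $S_\Gamma\times\mathbb R$ ([B19, Theorem 6.4 and Corollary 6.7], based on [BHS]).

**(F6) Local smoothing** ([La, §3, curvature decay lemma], after [P1, 11.6]). For each $v>0$ there are $\bar\tau,K>0$ with the following property. Let $g(t)$, $0\le t\le t_1\le\bar\tau$, be a possibly incomplete flow with $Rm+I\in\mathrm{PIC2}$. Suppose each $B_t(x,1)$ is relatively compact and $\operatorname{vol}_0B_0(x,1)\ge v$. Then $|Rm|\le K/t$ on $B_t(x,1/2)$.

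**(F7) Distance distortion** [P1, 8.3]. If $\mathrm{Ric}\le\rho^{-2}$ on the $\rho$-balls about $x$ and $y$, then $\frac{d}{dt}d_t(x,y)\ge-C_n/\rho$.

The hypothesis $n\ge12$ enters only through (F1). The rest of the proof needs only $n\ge5$.

## 3. Standard orbifolds

A *disc* in an orbifold is an embedding of $D^n/\Gamma$. Given two disjoint discs with the same $\Gamma$, their *sum* is formed by deleting their interiors and inserting $S_\Gamma\times[0,1]$ along the given boundary parametrizations. The discs may lie in the same component.

A disc in a spherical orbifold $S^n/G$ is *round* if it has the form $x\mapsto\exp_p(\rho Ax)$ with $A$ a linear isometry. An orbifold is *standard* if it is diffeomorphic to one obtained from finitely many spherical orbifolds by sums along disjoint round discs. We will prove:

**Theorem 2.** *Every closed connected strictly PIC orbifold of dimension $n\ge12$ is standard.*

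**Lemma 3.** *The sum along any two disjoint discs in a standard orbifold is standard. Every compact quotient orbifold of the round cylinder is standard.*

*Proof.* Ambient isotopies of the discs do not change the sum. Shrink the discs, and move their centers if these are regular points, so that they lie in the spherical pieces.

In normal coordinates a disc then lifts to a map $e$ with $e(0)=0$ and $e(\gamma x)=\alpha(\gamma)e(x)$. Here $\alpha$ is an isomorphism onto the local group, which acts orthogonally. The maps $e(tx)/t$ join $e$ to its derivative $L$. Since $L^{\mathsf T}L$ commutes with $\Gamma$, the maps $L(L^{\mathsf T}L)^{-t/2}$ join $L$ to an orthogonal map. All these maps are $\alpha$-equivariant. Restrict them to a small disc, and extend their invariant velocity field using an invariant cutoff. This gives an ambient isotopy to a round disc.

Now let $G\subset O(n)\times\operatorname{Isom}(\mathbb R)$ be discrete and cocompact. Its image in $\operatorname{Isom}(\mathbb R)$ is infinite cyclic or infinite dihedral; let $\Gamma$ be the kernel. In the cyclic case the quotient is a self-sum of $S^n/\Gamma$. In the dihedral case it is the union of two pieces $(S^{n-1}\times[-c,c])/G_j$, glued isometrically. Each piece is $S^n/G_j$ minus a round disc. ∎

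**Lemma 4.** *If $S^n/G$ has a singular point, then the points of $S^n$ with nontrivial stabilizer form a single antipodal pair.*

*Proof.* Since the singularities are isolated, each element other than $1$ fixes at most a line in $\mathbb R^{n+1}$.

Suppose an involution fixes $p\in S^n$. Then it equals $-1$ on $p^\perp$. The product of two involutions with fixed points fixes a subspace of dimension at least $n-1$, so there is only one such involution. Hence it is central and $G$ preserves $\{\pm p\}$. If $\gamma\ne1$ fixed some $q\ne\pm p$, then $\gamma^2$ would fix both $p$ and $q$. So $\gamma$ would be a second such involution, which is impossible.

Otherwise all stabilizers have odd order. They act freely on $S^{n-1}$, so $n$ is even. They lie in $G^+=G\cap SO(n+1)$, in which each nontrivial element fixes exactly two points. Count these fixed points by $G^+$-orbits, with stabilizer orders $m_j\ge3$:
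$$\sum_j(1-1/m_j)=2-2/|G^+|.$$
This forces exactly two orbits, with $m_1=m_2=|G^+|$. ∎

*Theorem 2 implies Theorem 1.* In a standard manifold, every singular point of every spherical piece is the center of a deleted disc. By Lemma 4, a singular piece minus its singular discs has the form $(S^{n-1}\times[-1,1])/G$. For the product metric, its boundary parametrizations are isometries.

Perform the sums at singular points first. They produce closed manifolds locally isometric to the round cylinder, which are therefore quotients of it. The remaining sums are ordinary ones, indexed by the edges of a connected graph. A spanning tree gives a connected sum. Each further edge adds a summand that is an $S^{n-1}$-bundle over $S^1$ with orthogonal monodromy. ∎

**Lemma 5.** *Let $(N,g(t))$, $t\in(-c,0]$, be a complete connected $\theta$-pinched orbifold flow that is not flat at time $0$. Then $N$ is covered by a manifold. If $N$ is compact, it is standard.*

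*Proof.* By the strong maximum principle, $R>0$ for $t$ near $0$. Fix such a time $t<0$; the metric is then strictly PIC. Let $H$ be the restricted holonomy group of the regular part. We apply the Berger–Simons classification, noting the following.

* The metric is not Ricci-flat.
* It is not locally a product of two factors of dimension at least $2$. Otherwise two vectors from each factor would give zero isotropic curvature.
* It is not locally Kähler or quaternion-Kähler. Otherwise take $e'$ orthogonal to the complex or quaternionic line of $e$. The isotropic bivector $(e+iJe)\wedge(e'+iJe')$ is orthogonal to the holonomy algebra, so it has zero curvature.
* If it is irreducible and locally symmetric, its model is a compact strictly PIC Einstein manifold. Such a manifold is round [B10].

So either $H$ fixes a nonzero vector or $H=SO(n)$.

Suppose $H$ fixes a nonzero vector. The regular part of the universal orbifold cover is simply connected, so it carries a parallel unit vector field. This field extends over the chart at any singular point and is fixed by the local group. Hence the cover has no singular points, and it splits as $X\times\mathbb R$ with $X$ strictly PIC1. If $N$ is compact, then so is $X$, by Myers' theorem. By (F3), $X$ has a round metric invariant under its isometry group. Lemma 3 shows that $N$ is standard.

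Suppose $H=SO(n)$. By (F2), a complex plane of zero curvature would give a whole $SO(n)$-orbit of them at a regular point. Averaging would give $R=0$. So the metric is strictly PIC2.

If $N$ is noncompact, its soul is a point and $N\cong\mathbb R^n/\Gamma$. If $N$ is compact, flow to the singular time and blow up at points of maximal curvature. By (F3) and Schur's lemma the limit has constant positive curvature. It is therefore compact and diffeomorphic to $N$. ∎

## 4. Surgery

Suppose Theorem 2 is false. Fix a counterexample $(O_0,g_0)$ whose underlying space has the smallest possible first Betti number $b_1$. All constants may depend on $(O_0,g_0)$.

Let $T_1=n/(2\min R_{g_0})$, and choose $T_0\in(0,T_1)$ so that the smooth flow from $g_0$ exists on $[0,T_0]$. Apply (F1) with $\mathcal K$ containing the curvature tensors of $g_0$ and the tensors $Z/(2(n-2)s)$ for $s\in[T_0,T_1+1]$. The ODE has the solutions $Z/(2(n-2)(s-t))$, so
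$$\lambda Z\in\mathcal F_t\qquad\text{for }\lambda\ge1,\ t\in[T_0,T_1].$$
Let $\mathcal C$ be the intersection of the recession cones of the sets $\mathcal F_t$ with $T_0<t\le T_1$. It is a closed convex $O(n)$-invariant cone, and $Z\in\mathcal C\subset\mathrm{PIC}$.

**Lemma 6.** *We have $I\in\operatorname{int}\mathcal C$. If $\mathcal L\subset\operatorname{int}\mathcal C$ is compact, there is $\lambda_0$ such that $\lambda\mathcal L\subset\mathcal F_t$ for all $\lambda\geq\lambda_0$ and $t\in(T_0,T_1]$.*

*Proof.* Let $\Phi_s$ be the flow of the ODE, and let $S\in\mathcal C$. For large $\lambda$ we have $Z+\lambda S\in\mathcal F_{t-s/\lambda}$, and hence $\lambda\Phi_s(S+Z/\lambda)\in\mathcal F_t$. Letting $\lambda\to\infty$ gives $\Phi_s(S)\in\mathcal C$. So the polynomial map $\mathcal Q$ preserves the linear span $V$ of $\mathcal C$.

The $O(n)$-module $V$ contains $Z$, so it contains all tensors with zero Weyl part. One of these is the curvature tensor of $S^2\times\mathbb H^{n-2}$. Its image under $\mathcal Q$ is the curvature tensor of a product of two spheres, which has nonzero Weyl part. Thus $V$ is the whole space and $\mathcal C$ has an interior point. Averaging that point over $O(n)$ gives a positive multiple of $I$.

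For the last assertion, write $\lambda S=Z+\lambda(S-Z/\lambda)$. ∎

An *$\varepsilon$-neck of radius $r$* is an embedding $\psi:S_\Gamma\times(-1/\varepsilon,1/\varepsilon)\to O$ such that $r^{-2}\psi^*g$ is $\varepsilon$-close in $C^2$ to the unit cylinder metric $\bar g$. The points of $\psi(S_\Gamma\times\{0\})$ are its *centers*.

Fix a smooth nondecreasing function $\chi$ that is zero on $(-\infty,0]$, positive on $(0,\infty)$, and equal to $1$ on $[1,\infty)$. Define $\varphi$ by $\varphi(0)=0$ and $\varphi'(z)=\tanh\int_0^z\chi$. Then
$$\varphi''=\chi(1-\varphi'^2),\qquad 1-\varphi'^2\ge e^{-2\varphi},\qquad \varphi'^2\le2(1-e^{-\varphi}),\qquad 0<\varphi(1)\le\tfrac12. \tag{1}$$
Put $\beta=\min(1,e^{\varphi(1)-\varphi})$ and $b=1+\int_0^\infty\beta$. Then $2<b<\infty$.

We now define *surgery* on a $\delta$-neck, where $1/\delta\gg b$, scaled to have radius $1$. Cut along the central cross-section. On each half use the coordinate $z=b-|x|$, where $x$ is the axial coordinate. Extend each half to all $z<\infty$ with the metric
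$$g^+=e^{-2\varphi(z)}\hat g,\qquad \hat g=(1-\chi(z-1))\,g+\chi(z-1)\,\bar g .$$
For $z\ge2$ the function $\varphi$ is a translate of $\log\cosh$ plus a constant, so $g^+$ is round there. Adding a *tip* at $z=\infty$ turns $\{z\ge0\}$ into a disc $D^n/\Gamma$, which we call a *cap*.

The old orbifold is the sum of the new one along the two caps. By Lemma 3, **surgery on a nonstandard orbifold leaves a nonstandard component**.

Let $O^+$ be a component obtained from $(O^-,g)$ by surgery on disjoint $\delta$-necks. Outside the caps put $\varphi=0$ and $\hat g=g$. Define a $C^1$ embedding $\iota:O^+\setminus\{\text{tips}\}\to O^-$. It is the identity outside the caps, and on each cap it is $(\xi,z)\mapsto(\xi,\int_0^z\beta)$.

**Lemma 7.** *There is a compact set $\mathcal L\subset\operatorname{int}\mathcal C$ such that the following holds if $\delta$ is small.*

*(a) On a cap made from a neck of radius $r$,*
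$$Rm^+=(1-a)Rm+a\,r^{-2}S\qquad\text{with }a\in[0,1],\ S\in\mathcal L,$$
*where $Rm$ is the curvature at a point of the neck. The scalar curvature of $r^{-2}S$ exceeds that of the neck.*

*(b) $\iota^*g\ge g^+$.*

*(c) Suppose all the radii are at most $n$. Given a smooth function $u$ on $O^+$, define $v$ on $O^-$ by $v\circ\iota=e^{-(n-1)\varphi/2}u$, and $v=0$ off the image of $\iota$. Then $v\in W^{1,2}$ and*
$$E^-(v)\le E^+(u)-n^{-2}\!\int\varphi u^2\,dV^+,\qquad \iota^*(v^2dV^-)=Ju^2dV^+,$$
*where $0\le J-1\le\min(1,2\varphi)$.*

*Proof.* We compute on one cap, scaled so that $r=1$.

(a) In orthonormal frames,
$$Rm^+=e^{2\varphi}\Big[\widehat{Rm}+\big(\nabla^2\varphi+d\varphi\otimes d\varphi-\tfrac12|d\varphi|^2\hat g\big)\wedge\hat g\Big],$$
where $\wedge$ is the Kulkarni–Nomizu product. On the exact cylinder, $dz^2\wedge\bar g=I-Z$. For $0<z\le1$ we have $\hat g=g$ and $\varphi,\varphi'=O(z\varphi'')$. Hence
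$$Rm^+=(1-\varphi'')Rm+\varphi''\big(I+O(z+\delta)\big).$$
By Lemma 6, this proves (a) for $z\le z_0$, where $z_0>0$ is a small constant.

For $z\ge z_0$, the tensor $Rm^+$ is within $O(\delta)$ of
$$e^{2\varphi}(1-\varphi'^2)\big[(1-\chi)Z+\chi I\big].$$
This expression is constant for $z\ge1$. By (1) and Lemma 6, its values for $z\geq z_0$ form a compact subset of $\operatorname{int}\mathcal C$, and their scalar curvatures exceed that of $Z$. So we may take $a=1$.

(b) For $z\le1$ we have $\iota^*g=\hat g$. For $z\ge1$,
$$\iota^*g=(1+O(\delta))(\beta^2dz^2+g_{S_\Gamma}),\qquad \hat g=(1+O(\delta))\bar g,\qquad e^{-\varphi}=e^{-\varphi(1)}\beta. \tag{2}$$
The claim follows.

(c) We have $v^2d\hat V=e^\varphi u^2dV^+$. So $J=e^\varphi$ for $z\le1$, and $J=(1+O(\delta))e^{\varphi(1)}$ for $z\ge1$. This gives the bounds on $J$.

Next use $R^+=e^{2\varphi}\big(\hat R+2(n-1)\Delta\varphi-(n-1)(n-2)|\nabla\varphi|^2\big)$ and integrate by parts. The terms in $\Delta\varphi$ cancel, and the boundary term at the tip vanishes. We obtain
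$$E^+(u)=\int e^{\varphi}\Big(4|\nabla v|^2+\big(\hat R-(n-1)|\nabla\varphi|^2\big)v^2\Big)d\hat V .$$
By (1),
$$e^{\varphi}\big(\hat R-(n-1)|\nabla\varphi|^2\big)\ge\hat R+(e^\varphi-1)\big((n-1)(n-4)-O(\delta)\big).$$

For $z\le1$, the integrand of $E^-(v)$ is exactly $(4|\nabla v|^2+\hat Rv^2)\,d\hat V$. For $z\ge1$, (2) shows that it is at most $\big(4e^\varphi|\nabla v|^2+(\hat R+O(\delta))v^2\big)d\hat V$. Since $(n-1)(n-4)\ge4$, in both regions the integrand of $E^+(u)$ exceeds that of $E^-(v)$ by at least
$$(e^\varphi-1)v^2d\hat V\ge\varphi u^2dV^+.$$
Undoing the scaling multiplies this gain by $r^{-2}\ge n^{-2}$. Finally, $v\to0$ at the tips, so its extension by zero lies in $W^{1,2}$. ∎

We fix such a small $\delta$ from now on.

Collapsing the central cross-section $\Sigma$ of a neck to a point is surjective on $H_1$. If $\Sigma$ separates, the collapsed space is the wedge of the two new components. Otherwise it is homotopy equivalent to $O^+\vee S^1$. So surgery never increases $b_1$, and nonseparating surgery decreases it. By Lemma 7(a), surgery preserves strict PIC. The choice of $O_0$ therefore gives:

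**(N)** In a closed connected nonstandard strictly PIC orbifold with $b_1\le b_1(O_0)$, every $\delta$-neck separates.

## 5. The flow

Choose $D$ large and then $h>0$ small. Start the Ricci flow from $h^{-2}g_0$ and follow two rules.

* **Cutting.** At each integer time $k\ge1$, choose a maximal family of disjoint $\delta$-necks with radii in $[1,n]$. By compactness the family is finite. Do surgery on all of these necks, keep one nonstandard component, and continue the flow.
* **Stopping.** Stop at the first time $t^*$ at which $(t^*-k)\max R=D$, where $k$ is the integer with $t^*\in(k,k+1]$.

At an integer time, $O(t)$ denotes the slice before surgery and $O(t^+)$ the slice after it.

For $t\le T_0h^{-2}$ the curvature is $O(h^2)$, so the flow is neither cut nor stopped. At later times, Lemmas 6 and 7(a) and convexity show that surgery preserves the condition $h^{-2}Rm\in\mathcal F_{h^2t}$. The smooth flow preserves it too. Surgery does not decrease $\min R$, so $\partial_tR\ge\Delta R+\frac2nR^2$ forces $t<T_1h^{-2}$.

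We take $D$ larger than the scalar curvature of any cap. Then $R\le D$ just after each integer time. By $\partial_tR\le\Delta R+CR^2$, we have $R\le2D$ for a further time $c/D$. After that the stopping rule gives $R\le D^2/c$. So the curvature stays bounded until the stopping time. In particular **the flow does stop**, at a time $t^*\in(T_0h^{-2},T_1h^{-2})$.

On $[0,t^*]$ we have $R\le CD^2$, and therefore
$$Rm-\theta RI\in\mathrm{PIC},\qquad Rm+\eta I\in\mathrm{PIC2},\qquad \eta:=h^2\omega(CD^2h^{-2}). \tag{3}$$
For fixed $D$, we have $\eta\to0$ as $h\to0$. Thus the whole flow has almost nonnegative curvature at the surgery scale.

By (N), all $\delta$-necks in the flow separate. Hence $\iota^{-1}$ extends to a surjection $O(k)\to O(k^+)$ that sends everything beyond each cap's image to its tip. This map is $1$-Lipschitz by Lemma 7(b).

Call a subset of $O(t)$ *untouched* on a time interval ending at $t$ if it meets no cap attached before $t$ during that interval. Composing the maps above gives:

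**(M)** For $t'\le t$ there is an $e^{n\eta(t-t')}$-Lipschitz surjection $O(t')\to O(t)$. A point that is untouched on $[t',t]$ is its own unique preimage. The same holds for $O(t'^+)$ and the interval $(t',t]$.

**Proposition 8.** *All slices are $\kappa$-noncollapsed, and all necks that are cut have $|\Gamma|\le m_0$. The constants $\kappa$ and $m_0$ are independent of $D$ and $h$.*

*Proof.* Write $\mu^\pm$ for the entropies at scale $\tau$ just after and just before a surgery time. Put $\tau_0=2n^3$.

*Large scales.* We claim that
$$\mu^+\ge\mu^--Ce^{-\tau/4n^2}\qquad\text{for }\tau\ge\tau_0. \tag{4}$$
Let $u>0$ be the minimizer on $O^+$, and put $f=-\log u^2-c_\tau-\mu^+$. The Euler–Lagrange equation is
$$\tau(-4\Delta u+Ru)+fu=0.$$
Multiplying by $u$ and integrating gives $\tau E^+(u)=-\int fu^2$. Integrating the equation itself gives $\int fu\le0$. As $u$ is a constant multiple of $e^{f/2}u^2$, it follows that
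$$\int e^{f/2}u^2\le\int(1-f)e^{f/2}u^2\le\sup_{x\in\mathbb R}\,(1-x)e^{x/2}<2. \tag{5}$$

Take $v$ from Lemma 7(c) and put $m=\int v^2=\int Ju^2\in[1,2]$. Test $\mu^-$ with $v/\sqrt m$, and use $m\log m\le2(m-1)$:
$$\begin{aligned}m(\mu^--\mu^+)&\le\tau E^-(v)+\int\big(f+(n-1)\varphi\big)Ju^2+m\log m\\&\le\int\Big[(J-1)(f+2)-(\tau n^{-2}-2n)\varphi\Big]u^2\\&\le\int\Big(f+n+2-\frac{\tau}{2n^2}\Big)_+u^2 .\end{aligned}$$
The last line uses $\varphi\ge(J-1)/2$ and $0\le J-1\le1$. Since $x_+\le e^{x/2}$, inequality (5) gives (4).

Because $R_{g_0}>0$, the Sobolev and Jensen inequalities give $\inf_{\tau>0}\mu(g_0,\tau)>-\infty$. This infimum is scale invariant. Now trace $\mu(g(t),\tau)$ back to time $0$. At the surgery time $k$ the scale is $\tau+t-k$, so the losses in (4) form a geometric series. Hence $\mu(g(t),\tau)\ge-C$ for all $\tau\ge\tau_0$.

On a neck of radius in $[1,n]$, a fixed bump function of the axial coordinate, once normalized, shows that $\mu(g(t),\tau_0)\le C-\log|\Gamma|$. This gives the bound $m_0$.

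*Small scales.* Let $\tau\le\tau_0$. Choose cutoffs on $O^+$ with $\sum_{j\ge0}\zeta_j^2=1$ and $\sum|\nabla\zeta_j|^2\le C$. We take $\zeta_0$ supported off the caps, and each other $\zeta_j$ supported in the region $\{z\ge-2\}$ around one cap.

For $\|u\|_2=1$, write $\zeta_ju=\sqrt{a_j}\,u_j$ with $\|u_j\|_2=1$. Then $u^2=\sum a_ju_j^2$ and $\sum a_j=1$. Convexity of $x\log x$ gives
$$\mathcal W(u,\tau)\ge\sum a_j\mathcal W(u_j,\tau)-C\tau .$$
We have $\mathcal W(u_0,\tau)\ge\mu^-$. Each region around a cap has $R>0$, and has a cover of degree at most $m_0$ that is uniformly bi-Lipschitz to a Euclidean ball. The Euclidean logarithmic Sobolev inequality therefore gives $\mathcal W(u_j,\tau)\ge-C$ for $j\ge1$. Thus $\mu^+\ge\min(\mu^-,0)-C$.

When any scale is traced back to time $0$, at most $\tau_0+1$ surgery times are met at scales at most $\tau_0$. So $\mu(g(t),\tau)\ge-C$ for all $\tau>0$. ∎

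## 6. Deep necks have a long past

A $\delta$-neck with center $y$ and radius $r$ has *depth at least $\ell$* if there are two points, each at distance at least $\ell$ from $y$, such that every path between them meets $\bar B(y,5r)$.

**Proposition 9.** *Consider a sequence of the flows above, with $\eta_i\to0$. Suppose that at times $t_i\to\infty$ they contain $\delta$-necks with centers $y_i$, radii $r_i\le1$ and depths at least $\ell_i$, where $\ell_i/r_i\to\infty$. Shift $t_i$ to $0$ and rescale by $r_i^{-2}$.*

*Then, along a subsequence, for all $A$ and $T$ the ball $B_0(y_i,A)$ is untouched on $[-T,0]$ when $i$ is large. The pointed flows converge smoothly to an ancient round cylinder $S_\Gamma\times\mathbb R$, whose radius at time $0$ is $1+O(\delta)$.*

*Proof.* After rescaling, surgery times are still at least $1$ apart. Fix $T>0$, and put $\Lambda=7+C_*T$, where the dimensional constant $C_*$ is specified in Step 3.

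Let $U_i=\bar B_0(y_i,5)$. Let $s_i\in(0,T]$ be maximal such that $U_i$ is untouched on $(-s_i,0]$ and $U_i\subset\bar B_t(y_i,\Lambda)$ throughout this interval. In this proof, a *slice* means $O_i(t)$ with $-s_i<t\le0$, or $O_i(t^+)$ with $-s_i\le t<0$.

**Step 1.** *There is $v>0$ such that, for every $A$ and all large $i$, the following holds in every slice. The ball $B(y_i,A)$ contains no singular point and meets no newly attached cap, and unit balls centered in it have volume at least $v$.*

It suffices to consider an arbitrary sequence of slices that converges in the pointed Gromov–Hausdorff sense, say to $(Y,y)$. By (M), the ball $\bar B(y_i,\Lambda)$ separates two points whose distances from $y_i$ tend to infinity. Minimizing geodesics between these points subconverge to a line. So $Y=X\times\mathbb R$, with $y\in X\times\{0\}$.

We claim that
$$X\times\{0\}\subset\bar B(y,\Lambda). \tag{6}$$
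Otherwise some line $\{x\}\times\mathbb R$ misses this ball. We could then join the two ends of the limit line by a path outside the ball. Approximating that path in the slices contradicts the separation.

Singular points are now excluded by (S).

Since $R>0$, volumes increase backwards in time. So $\operatorname{vol}B(y_i,\Lambda)\ge\operatorname{vol}_0U_i\ge c$, by Proposition 8. Volume convergence, (6), translation along $\mathbb R$ and volume comparison then give a lower volume bound for all unit balls in $Y$. This bound depends only on $n$, $\kappa$ and $\Lambda$.

Finally, suppose new caps stay at bounded distance from $y_i$. Their groups have order at most $m_0$. If $r_i$ is bounded below, then $Y$ contains an open set of constant positive curvature. If $r_i\to0$, then $Y$ is $\mathbb R^n$ or $\mathbb R^n/\Gamma$, and so has one end. Neither is possible for $X\times\mathbb R$ with $X$ compact.

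**Step 2.** *There is $K$ such that, for every $A$ and all large $i$,*
$$d_{t'}(y_i,x)\le d_t(y_i,x)+K\sqrt{t-t'}\qquad\text{for }-s_i< t'\le t\le0,\ x\in B_t(y_i,A). \tag{7}$$
*Moreover, $B_0(y_i,A)$ is untouched on $(-s_i,0]$, and $|Rm|\le K/(t+s_i)$ there.*

First suppose that $t-t'\le\bar\tau(v)$ and that there is no surgery between $t'$ and $t$. Fix any $A'$. A point of $\bar B_{t'}(y_i,A')$ stays within distance $2A'$ of $y_i$. By Step 1, we may apply (F6) at that point and at $y_i$, starting from time $t'$. Integrating (F7) gives the inequality in (7) for that point, with a constant independent of $A'$. Applied to the boundary of the ball, this shows that $B_t(y_i,A)\subset B_{t'}(y_i,A')$ once $A'>A+K\sqrt{\bar\tau}$. So (7) holds in this case.

By Step 1, surgeries do not change balls of bounded radius about $y_i$. Concatenating a bounded number of intervals therefore proves (7) in general, and shows that $B_0(y_i,A)$ is untouched.

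The flow is now known to be smooth on the fixed manifold $B_0(y_i,A+3)$. For $x\in B_0(y_i,A)$, we have $B_t(x,1)\subset B_0(x,2)$ by (M). These balls have volume at least $v$, by (7) and Step 1. So (F6) applies across the surgery times and gives the curvature bound.

**Step 3.** *Along a subsequence, $s_i=T$.*

Pass to a subsequence with $s_i\to s$. If $s=0$, then (7) gives $U_i\subset B(y_i,6)$ in all slices, for large $i$.

If $s>0$, Step 2 and Proposition 8 give a complete $\theta$-pinched limit flow on $(-s,0]$, with bounded curvature on compact time intervals. At time $0$, (6) holds with $5$ in place of $\Lambda$. So every point is a translate of a point of the neck, and $R\le n^2$ everywhere at time $0$. By (F4),
$$R(\cdot,t)\le\frac{n^2s}{t+s}. \tag{8}$$
Integrating (F7) gives $d_t\le d_0+C_*s$ on the limit, where $C_*$ depends only on $n$. Using (7) for times close to $-s_i$, we find that $U_i\subset B(y_i,6+C_*T)$ in all slices, for large $i$.

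In both cases $U_i\subset B(y_i,\Lambda-1)$ in the earliest slice. By Step 1, it meets no new cap there. Maximality of $s_i$ forces $s_i=T$.

Now let $T\to\infty$ and take a diagonal subsequence. The limit is ancient, nonflat, $\theta$-pinched and noncollapsed. It has $R\le n^2$ by (8), and its final slice splits off a line. By (F5b) it is a round cylinder. The scalar curvature at $y_i$ determines its radius. ∎

**Corollary 10.** *There is $A_0\ge10$, independent of $D$ and $h$, with the following property. Suppose $\eta\le1/A_0$ and $t\ge A_0$. Let $y\in O(t)$ be a center of a $\delta$-neck of radius $r\le1$ and depth at least $A_0r$. Then:*

*(a) Every point of $\bar B_t(y,r)$ is a center of a $\delta$-neck.*

*(b) At some time $t'\in[t-r^2,t)$, the point $y$ is a center of a $\delta$-neck of radius $2r$. The ball $\bar B_t(y,5r)$ is untouched on $[t',t]$ and lies in $\bar B_{t'}(y,10r)$.*

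*(c) $r<1/2$.*

*Proof.* Otherwise apply Proposition 9 to a sequence of counterexamples. Statements (a) and (b) hold on the limit cylinder, where the inclusion in (b) follows from $(2\pi)^2+5^2<10^2$. So they hold for large $i$.

Suppose that $r_i\ge1/2$. In the unscaled flow, choose an integer $k_i\in[t_i-2,t_i-1]$. Backwards in time, the squared radius of a cylinder grows at rate $2(n-2)$. So at time $k_i$ the point $y_i$ is a center of a $\delta$-neck with radius in $(1,n)$. By maximality in the cutting rule, this neck meets a neck that was cut. Hence a surgery took place at bounded distance from $y_i$ at time $k_i$. This contradicts Proposition 9. ∎

**Corollary 11.** *If $\eta$ is small and $t\ge A_0+1$, then $O(t)$ contains no $\delta$-neck of radius at most $1$ and depth at least $2A_0$.*

*Proof.* Suppose there is such a neck, of radius $r$. Apply Corollary 10 repeatedly. By (c) the current radius is less than $1/2$. So (b) gives an earlier neck of twice the radius, which is still at most $1$.

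The total elapsed time is at most the sum of the squared radii, which is less than $1$. By (M) and the inclusion in (b), the depth remains at least $2A_0e^{-n\eta}\ge A_0$. So the hypotheses of Corollary 10 persist, and $2^jr<1/2$ for every $j$. This is absurd. ∎

## 7. Proof of Theorem 2

We show that the final slice $O(t^*)$ contains a neck forbidden by Corollary 11.

Let $Q=\max R(\cdot,t^*)$, so that $D\le Q\le CD^2$. Shift $t^*$ to $0$ and rescale by $Q$. By the stopping rule, the rescaled flow is smooth on $[-D/2,0]$ and has $R\le2$ everywhere. By Proposition 8, we can take limits of these flows based at points of maximal curvature.

**Step 1: for fixed $D$, $\operatorname{diam}O(t^*)\to\infty$ as $h\to0$.**

Otherwise some limit is compact, and hence diffeomorphic to $O(t^*)$ for arbitrarily small $h$. It is nonflat, and $\theta$-pinched by (3). By Lemma 5 it is standard. But we always kept a nonstandard component.

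We may therefore choose $D_i\to\infty$, and then $h_i\to0$, so that
$$\eta_i\to0,\qquad t_i^*\to\infty,\qquad\operatorname{diam}O_i(t_i^*)\to\infty .$$

**Step 2: along a subsequence, for every $\varepsilon>0$ and all large $i$, the slice $O_i(t_i^*)$ contains an $\varepsilon$-neck of radius at most $\varepsilon$.**

The rescaled flows subconverge to a complete noncompact ancient orbifold flow $N$. It is nonflat, $\theta$-pinched and noncollapsed, and has bounded curvature. By Lemma 5 it is covered by a manifold. So $\partial_tR\ge0$ by (F4), and its asymptotic volume ratio is zero by (F5a).

Fix $p\in N$ and work at time $0$. The function $R\,d(p,\cdot)^2$ is unbounded, since otherwise noncollapsing would give Euclidean volume growth. We apply Hamilton's dimension reduction ([H95]; see also [KL08]).

Point selection gives points $x_j\to\infty$ and radii $\rho_j\le d(p,x_j)/2$ such that $\rho_j^2R(x_j)\to\infty$ and $R\le4R(x_j)$ on $B(x_j,\rho_j)$. Since $\partial_tR\ge0$, this bound also holds at all earlier times. The flows rescaled by $R(x_j)$ and based at $x_j$ therefore subconverge to a nonflat ancient flow with bounded curvature. By Toponogov's theorem its final slice contains a line. By (S) and (F5b), it is a round cylinder $S_\Gamma\times\mathbb R$.

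Thus $N$ contains $\varepsilon$-necks for every $\varepsilon$. Since $Q_i\to\infty$, the corresponding necks in $O_i(t_i^*)$ have radii tending to zero.

**Step 3: moving the neck along a geodesic.**

Put $L=2A_0$. Let $\varepsilon\le\delta/4$ be small, as specified below, and take $i$ large. Let $x\in O_i(t_i^*)$ be a center of an $\varepsilon$-neck of radius $r_0\le\varepsilon$. By Step 1 there is a unit-speed minimizing geodesic $\gamma:[0,2L+2]\to O_i(t_i^*)$ starting at $x$.

Put $s_0=r_0/(2\varepsilon)\le1/2$. Then $\gamma(s_0)$ is a center of a $\delta$-neck, and $\operatorname{vol}B(x,s_0)\le C\varepsilon^{n-1}s_0^n$.

Suppose $s\in[s_0,L+1]$ and $\gamma(s)$ is a center of a $\delta$-neck of radius $r$. Noncollapsing and the Bishop–Gromov inequality give
$$\kappa\,n^{-n}\min(r,s)^n\le\operatorname{vol}B(x,2s)\le C(L)\,\varepsilon^{n-1}s^n .$$
We choose $\varepsilon$, depending only on $n$, $\kappa$ and $L$, so that this forces $r\le s/(L+1)$. In particular $r\le1$ and $s\ge A_0r$.

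The points $\gamma(s\pm10r)$ are at distance $20r$ from each other, so they lie in opposite halves of the neck. Beyond these points, $\gamma$ avoids the central cross-section. That cross-section lies in $B(\gamma(s),5r)$ and separates, by (N). So it separates $\gamma(0)$ from $\gamma(2s)$, and the neck has depth at least $s$. By Corollary 10(a), the point $\gamma(s+r)$ is again a center of a $\delta$-neck.

Start at $s=s_0$ and repeat. The steps have length at most $1$. Their lengths are also bounded below, because the curvature of the slice is bounded. After finitely many steps we reach some $s\in[L,L+1]$. There we have a $\delta$-neck of radius at most $1$ and depth at least $2A_0$.

This contradicts Corollary 11. Theorem 2 follows, and with it Theorem 1. ∎
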